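# The Outage Law of Planar and Volumetric Fluid Antenna Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A fluid antenna system (FAS) has one RF chain and receives from the best of many positions in a given region. Its reliability is governed by the lower tail of the maximum of a correlated Rayleigh field, and finding this tail for two- and three-dimensional regions is an open problem. This paper determines it for large regions under the exact plane-wave correlation, which includes the Jakes model in the plane and isotropic scattering in space. We obtain the outage exponent with its exact constant and an explicit error bound. The result covers general shapes and angular spectra, and it is uniform in the port density, from sparse grids to continuous positioning. Two quantities decide the performance: a diversity order $n$, which for a convex region in rich scattering is proportional to the perimeter or surface area, and a power gain $G$, which is $\ln(N/n)$ for $N$ resolvable ports. The FAS behaves like selection among independent ports until the outage exponent is nearly $n$. Beyond that point, a disc or ball in isotropic scattering has the outage exponent of $n$-branch maximum ratio combining (MRC) with the signal-to-noise ratio (SNR) scaled by $G/n$. We also find the best shape, the cost of using fewer ports, and the largest MRC receiver that a FAS outperforms.

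**Index Terms:** Fluid antennas, Diversity, Outage, Small ball probability, Spatial correlation.

## I. Introduction

Diversity reception is among the oldest remedies for fading, and its classical forms are well understood. With $L$ independent branches, selection combining and MRC both have diversity order $L$, and their outage probabilities are known in closed form [1]. The fluid antenna of Wong, Shojaeifard, Tong and Zhang [2] replaces the separate branches by one antenna that can occupy any of $N$ closely spaced ports. That paper asked how much reliability a given space contains, how many ports are needed to extract it, and how large an MRC receiver can be beaten in this way.

The analysis in [2] correlates the ports only through a common reference port, and it predicts that outage vanishes as $N\to\infty$. When every pair of ports has its physical correlation, the performance saturates instead [3], [4]. Later work has used block-correlation models [5], equivalent mode counts [6], and certified numerical evaluation [7]. For continuous positioning, level crossings and Euler characteristics describe the upper tail of the best gain [8], [9]. Reliability, however, depends on the lower tail. The recent survey [10] lists it first among its open problems and singles out two- and three-dimensional regions, where even simulation becomes prohibitive.

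In probability theory, this tail is a small ball probability. For smooth stationary processes on a fixed interval, its order of magnitude was found in [11]. On a long interval, it decays exponentially in the length precisely when the spectrum has an absolutely continuous part [12]. Neither result applies here. A field of plane waves has its spectrum on a circle or sphere, so a region of size $W$ in $d$ dimensions contains about $W^d$ nearly uncorrelated positions but only about $W^{d-1}$ modes [13], [14]. We show that both numbers matter. The modes set the diversity order, and the surplus of positions over modes sets a power gain that persists deep in the tail.

Our contributions are as follows.

- We determine the outage exponent of a planar or volumetric FAS, with its exact constant, in terms of a concave maximization over the shape of the region. The error bound is uniform in the port spacing and over a growing range of SNR.
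- At higher thresholds, we show that the exponent is that of independent ports, up to logarithmic factors. This locates the transition between the two behaviours.
- We prove an outage upper bound for selection among arbitrary jointly Gaussian gains, which gives the converse in both regimes.
- We evaluate the exponent for ellipses and ellipsoids. We show that the disc and ball are optimal, even against switched antennas with arbitrary patterns, and we find how many MRC branches a FAS can beat.

Our lower bounds on outage follow the route by which Gluskin [15] and Ball and Pajor [16] estimated the volume of an intersection of $N$ slabs in $n$ dimensions, where the factor $\ln(N/n)$ already appears. That estimate has the right order for random slabs [17]. The main difficulty here is the matching converse, with the exact constant, for the deterministic geometry of a FAS. We obtain it by combining Talagrand's transport inequality [18] with a reconstruction of the field from its highest peaks. The reconstruction is akin to sparse regression coding [19], where the dictionary is random.

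Section II gives the model. Section III presents the outage law and its physical consequences, Section IV evaluates the formulas, and Section V concludes. The longer proofs are in the appendices.

## II. System Model

### A. Physical Model

Lengths are measured in wavelengths, and $d\in\{2,3\}$. The antenna moves in $W\Omega$. The shape $\Omega\subset\mathbb R^d$ is compact and star-shaped with respect to a ball $B(r_0)$ centred at the origin. Any convex body with the origin in its interior qualifies. This assumption gives

$$t\Omega+B(\delta r_0)\subset(t+\delta)\Omega,\qquad t,\delta>0.\tag{1}$$

The port set is $\mathcal P=W\Omega\cap\Delta\mathbb Z^d$, with $N$ ports at spacing $\Delta$. The value $\Delta=0$ denotes continuous positioning, $\mathcal P=W\Omega$.

Let $g(x)$ be the channel at $x$, normalized to unit mean power. As in [2], the ports are ideal point antennas and the strongest is always selected. For average SNR $\Gamma$ and SNR threshold $\gamma_{\rm th}$, the outage probability is

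$$p_{\rm out}(\gamma)={\rm Prob}\Big(\sup_{x\in\mathcal P}|g(x)|^2\le\gamma\Big),\qquad \gamma=\frac{\gamma_{\rm th}}{\Gamma}.\tag{2}$$

### B. Spatial Correlation Model

Plane waves arrive from directions $\omega$ on the unit sphere $\mathbb S\subset\mathbb R^d$. The angular power spectrum $\rho\ge0$ is Lipschitz, with $\int_{\mathbb S}\rho\,d\omega=1$. With $\xi$ a standard circular complex white noise on $L^2(\mathbb S)$,

$$g(x)=\langle\xi,\varphi_x\rangle,\qquad \varphi_x(\omega)=\sqrt{\rho(\omega)}\,e^{-2\pi i x\cdot\omega}.\tag{3}$$

Inner products are linear in the first argument. Thus

$${\rm E}[g(x)\overline{g(y)}]=\int_{\mathbb S}\rho(\omega)e^{2\pi i(x-y)\cdot\omega}d\omega.\tag{4}$$

For constant $\rho$ and $r=|x-y|$, this is $J_0(2\pi r)$ when $d=2$ and $\sin(2\pi r)/(2\pi r)$ when $d=3$. We use (4) exactly, for all pairs of ports.

### C. Parameters of the FAS

Let $A(\omega)$ be the length or area of the shadow of $\Omega$ on $\omega^\perp$. Define

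$$S=\int_{\{\rho>0\}}A(\omega)\,d\omega,\qquad n=SW^{d-1}.\tag{5}$$

This is the familiar count of spatial modes [13], [14]. If $\Omega$ is convex and $\rho>0$, Cauchy's formula shows that $n$ is twice the perimeter of $W\Omega$ for $d=2$, and $\pi$ times its surface area for $d=3$. Next, define

$$N_e=\Big(\frac{W}{\max\{\Delta,1\}}\Big)^d,\qquad m=\frac{N_e}{W^{d-1}},\qquad G=\ln m.\tag{6}$$

Up to constant factors, $N_e$ counts the resolvable ports and $m$ counts those per mode. We work with large $m$. Then $G=\ln(N/n)+O(1)$ for $\Delta\ge1$, while $G=\ln W$ for $\Delta\le1$. In all cases $W\ge m$.

A *ray* is an oriented line $\ell=(\omega,y)$ with $y\in\omega^\perp$, and rays carry the measure $d\ell=dy\,d\omega$. A *weight* is an integrable function $w\ge0$ on $\mathbb R^d$. Write $Xw(\ell)=\int_{\mathbb R}w(y+t\omega)dt$ for its integral along $\ell$, and set

$$\Phi(w)=\int\ln\big(1+\rho(\omega)Xw(\ell)\big)\,d\ell,\tag{7}$$

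$$\Psi(u)=\sup\Big\{\Phi(w)-u\int w\;:\;w\text{ is a weight vanishing outside }\Omega\Big\},\qquad u>0.\tag{8}$$

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $d$, $\Omega$ and $\rho$. They may change between occurrences.

## III. Main Results

### A. Outage Probability

We begin with the elementary properties of $\Psi$.

**Lemma 1.** *The function $\Psi$ is finite and convex. It decreases strictly on $(0,1]$ and vanishes on $[1,\infty)$. Also,*

$$0\le\Psi(u)-\Psi(u')\le S\ln\frac{u'}{u}\quad(u\le u'),\qquad\lim_{u\to0}\frac{\Psi(u)}{\ln(1/u)}=S.\tag{9}$$

*Proof:* See Appendix A. ∎

The following is our main result.

**Theorem 1.** *There are constants $c_0,C>0$, depending only on $d$, $\Omega$ and $\rho$, such that for all $W$ and $\Delta$ with $G\ge C$, and all $e^{-c_0G}\le u\le1$,*

$$\left|\frac{-\ln p_{\rm out}(uG)}{W^{d-1}}-\Psi(u)\right|\le C\,\frac{\ln(G/u)}{G}.\tag{10}$$

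*Proof:* See Appendices D and E. ∎

The error tends to zero as $G\to\infty$, both for fixed $u$ and for a fixed threshold $\gamma=uG$. The formula has a simple reading. The cheapest way to produce an outage is to attenuate each ray by the factor $1/(1+\rho Xw)$, until the local mean power is at most $\gamma/G$ throughout the region. The next theorem covers the thresholds above $G$.

**Theorem 2.** *If $G\ge C$ and $\gamma\ge G$, then*

$$\gamma^{-C}N_ee^{-\gamma}\le-\ln p_{\rm out}(\gamma)\le\gamma^{C}N_ee^{-\gamma}.\tag{11}$$

*Proof:* See Appendices D and E. ∎

Selection among $N_e$ independent branches has $-\ln p_{\rm out}\approx N_ee^{-\gamma}$. Hence the FAS follows that law until $\gamma$ falls to $G$, where $N_ee^{-\gamma}=W^{d-1}$. At that point a joint fade of the modes becomes the cheaper cause of outage, and Theorem 1 takes over.

The upper bounds on $p_{\rm out}$ in both theorems come from one inequality, which holds for any correlation.

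**Theorem 3.** *Let $\xi\sim\mathcal{CN}(0,I)$ in a finite-dimensional space, let $\varphi_1,\dots,\varphi_N$ be vectors, and let $p={\rm Prob}(\max_k|\langle\xi,\varphi_k\rangle|^2\le\gamma)$ with $\gamma>0$. Take any $T\succeq0$, and put*

$$\Sigma=(I+T)^{-1},\qquad z\sim\mathcal{CN}(0,\Sigma),\qquad z_k=\langle z,\varphi_k\rangle .$$

*For any square-integrable coefficients $c_k=c_k(z)$, with $V=\sum_kc_k\varphi_k$,*

$$\ln p\le-\ln\det(I+T)+{\rm tr}(T\Sigma)+2\sum_k{\rm E}\big[\sqrt\gamma\,|c_k|-{\rm Re}(c_k\bar z_k)\big]+{\rm E}\|Tz-V\|^2.\tag{12}$$

*Proof:* Let $\nu$ be the law of $\xi$ conditioned on outage, and let $Q=\mathcal{CN}(0,\Sigma)$. Talagrand's inequality [18] states that $y\sim\nu$ and $z\sim Q$ can be coupled so that ${\rm E}\langle\Sigma^{-1}(y-z),y-z\rangle$ is at most the relative entropy $D(\nu\|Q)$. Computing the latter gives

$${\rm E}\|y-z\|^2+{\rm E}\langle T(y-z),y-z\rangle\le-\ln p-\ln\det(I+T)+{\rm E}\langle Ty,y\rangle .$$

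Expand $\langle Ty,y\rangle$ around $z$ and use ${\rm E}\langle Tz,z\rangle={\rm tr}(T\Sigma)$. This yields

$$\ln p\le-\ln\det(I+T)+{\rm tr}(T\Sigma)+{\rm E}\big[2{\rm Re}\langle Tz,y-z\rangle-\|y-z\|^2\big].$$

The bracket is at most $2{\rm Re}\langle V,y-z\rangle+\|Tz-V\|^2$. Finally, $|\langle y,\varphi_k\rangle|\le\sqrt\gamma$ for every $k$, so ${\rm Re}\langle V,y-z\rangle\le\sum_k[\sqrt\gamma|c_k|-{\rm Re}(c_k\bar z_k)]$. ∎

We will take $c_k=0$ except at ports whose power exceeds about $G$ times its mean. Appendix C shows that these peaks alone reconstruct $Tz$, which is how the gain $G$ enters the converse.

### B. Physical Insights

We first identify the diversity order and the SNR needed for a given reliability.

**Corollary 1.** *Let $G\to\infty$.*

1. *If $\gamma/G\to0$ and $\gamma\ge Ge^{-c_0G}$, then $-\ln p_{\rm out}(\gamma)\sim n\ln(G/\gamma)$.*
2. *For fixed $\theta>0$, the average SNR needed for outage probability $\exp(-\theta W^{d-1})$ is*

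$$\Gamma=\frac{\gamma_{\rm th}}{G\,\Psi^{-1}(\theta)}\Big(1+O_\theta\Big(\frac{\ln G}{G}\Big)\Big).$$

*Proof:* The first claim follows from (9) and (10). For the second, convexity bounds the slope of $\Psi$ away from zero near $\Psi^{-1}(\theta)$, so (10) can be inverted. ∎

The diversity order over this SNR range is therefore $n$. For a planar FAS under the Jakes model, it grows with the perimeter, unlike the product law obtained in [6] for separable correlation. The number of ports affects only the gain $G$. In the limit, any fixed spacing loses nothing against continuous positioning, and $N=nW^\alpha$ ports, with $0<\alpha<1$, lose $10\log_{10}(1/\alpha)$ dB.

**Corollary 2.** *For $0<u\le1$,*

$$\Psi(u)\le\sup_{\Lambda\ge0}\Big\{\int_{\mathbb S}A(\omega)\ln\Big(1+\frac{\Lambda\rho(\omega)}{A(\omega)}\Big)d\omega-u\Lambda\Big\}\le S\,(u-1-\ln u).\tag{13}$$

*The first inequality is an equality for every ellipse or ellipsoid. Both are equalities for a disc or ball in isotropic scattering.*

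*Proof:* Let $\Lambda=\int w$. For each $\omega$, the function $Xw(\omega,\cdot)$ has integral $\Lambda$ and vanishes outside a set of measure $A(\omega)$. Jensen's inequality in $y$ gives the first bound. A second application, in $\omega$, bounds the integral in (13) by $S\ln(1+\Lambda/S)$, with equality if $\rho/A$ is constant. Optimizing $\Lambda$ gives the second bound.

If $\Omega=\{p:|Hp|\le1\}$ for an invertible matrix $H$, the weight $(1-|Hp|^2)^{-1/2}$ integrates to $\pi/|H\omega|$ along every ray of direction $\omega$ through the interior. Its multiples therefore attain equality in the first step. ∎

Among convex regions of a given perimeter or surface area in isotropic scattering, the disc or ball thus has the largest exponent. To interpret this exponent, recall that $L$-branch MRC with independent fading has [1]

$$p_{\rm out}^{{\rm MRC},L}(\gamma)=e^{-\gamma}\sum_{k\ge L}\frac{\gamma^k}{k!}.\tag{14}$$

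The first term of the sum and the Chernoff bound give $-\ln p^{{\rm MRC},L}_{\rm out}(Lu)=L(u-1-\ln u)+O(\ln(2L))$, uniformly for $u\le1$. Comparison with (10) and (13) shows that *a FAS on a disc or ball in isotropic scattering has the outage exponent of $n$-branch MRC with the SNR multiplied by $G/n$*.

**Corollary 3.** *Fix $\gamma>0$, and let $L^*$ be the largest $L$ for which $p_{\rm out}(\gamma)\le p_{\rm out}^{{\rm MRC},L}(\gamma)$. For every admissible $\Omega$ and $\rho$,*

$$L^*\sim\frac{n\ln G}{\ln n}\qquad\text{as }G\to\infty.$$

*Proof:* At fixed $\gamma$, (14) has exponent $(1+o(1))L\ln L$. The FAS has exponent $(1+o(1))n\ln G$ by Corollary 1. Equate the two and use $G\le\ln W$, which gives $\ln\ln G=o(\ln n)$. ∎

One might hope to improve on position switching by designing $N$ arbitrary radiation patterns. The next corollary shows that this cannot improve the exponent of the disc or ball for the same numbers of modes and states.

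**Corollary 4.** *Suppose a receiver selects among any $N$ unit-variance gains that are linear combinations of $n$ independent $\mathcal{CN}(0,1)$ variables. If $G'=\ln(N/n)\ge C$ and $0<u\le1$, its outage probability $p$ at threshold $uG'$ satisfies*

$$-\ln p\le n\Big(u-1-\ln u+C\frac{\ln G'}{G'}\Big).$$

*Proof:* See Appendix E. ∎

## IV. Numerical Results

This section evaluates the leading terms above. The values are not simulation results.

In isotropic scattering, the diversity order $n$ is $8W$ for a square of side $W$ and $4\pi W$ for a disc of radius $W$. It is $6\pi W^2$ for a cube of side $W$ and $4\pi^2W^2$ for a ball of radius $W$.

For a disc or ball with target outage $\epsilon$, the required SNR is $\Gamma\approx\gamma_{\rm th}/(uG)$, where $u-1-\ln u=\ln(1/\epsilon)/n$. The table gives the resulting margin over $\gamma_{\rm th}/G$.

| $\ln(1/\epsilon)/n$ | 0.1 | 0.5 | 1 | 2 |
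|---|---|---|---|---|
| $u$ | 0.617 | 0.302 | 0.159 | 0.052 |
| Margin (dB) | 2.1 | 5.2 | 8.0 | 12.8 |

These margins do not depend on the port density. Thinning the ports to $N=nW^{1/2}$ or $N=nW^{1/4}$ raises every required SNR by 3 dB or 6 dB, respectively, in the limit.

The scope of these formulas should be kept in mind. For dense ports, the error at a fixed threshold decays only like $\ln\ln W/\ln W$, and we have not optimized its constant. The formulas are therefore laws for large regions, and they do not replace numerical evaluation for a region of one or two wavelengths. We also assume that the region and the scattering have the same dimension. A line, or a plane in three-dimensional scattering, has a bounded number of resolvable ports per mode and is not covered. Nor is the limit $\Gamma\to\infty$ at fixed $W$.

## V. Conclusion

We determined the outage exponent of large planar and volumetric fluid antennas under the exact plane-wave correlation. The diversity order is fixed by the shadows that the region casts on the incoming waves. Ports in excess of that order supply a power gain equal to the logarithm of their number per mode, until their spacing reaches the order of a wavelength. Together, these two effects determine the required SNR, the value of additional ports, the best shape, and the point at which a single fluid antenna overtakes MRC.

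## Appendices

### A. The Exponent and Its Optimal Weights

*Proof of Lemma 1:* As a supremum of affine functions, $\Psi$ is convex. Since $\int\rho Xw\,d\ell=\int w$, we have $\Phi(w)\le\int w$ and $\Phi(\varepsilon w)/\varepsilon\to\int w$ as $\varepsilon\downarrow0$. Hence $\Psi(u)=0$ for $u\ge1$, and $\Psi(u)>0$ for $u<1$.

The function $\rho Xw$ vanishes outside a set of rays of measure $S$. For $u\le u'$, we have $\ln(1+s)\le\ln(1+su/u')+\ln(u'/u)$. Replacing $w$ by $(u/u')w$ therefore proves the inequality in (9), and in particular $\Psi(u)\le S\ln(1/u)$ for $u\le1$. Strict monotonicity follows from convexity.

By (1), every ray meeting $t\Omega$ with $t<1$ cuts $\Omega$ in positive length. Thus $\rho X\mathbf 1_\Omega>0$ on a set of measure $S$. Fatou's lemma with $w=\mathbf 1_\Omega/u$ gives the limit in (9). ∎

For a smooth compactly supported weight $w$, define

$$a(p,\omega)=\rho(\omega)\int_{\mathbb R}w(p+t\omega)dt,\qquad v_w(p)=\int_{\mathbb S}\frac{\rho(\omega)}{1+a(p,\omega)}d\omega .$$

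By Fubini's theorem, the derivative of $\Phi$ at $w$ in the direction $w'$ is

$$\int\frac{\rho Xw'}{1+\rho Xw}\,d\ell=\int w'(p)\,v_w(p)\,dp.\tag{15}$$

Fix a smooth probability density supported in $B(r_0)$, and let $\chi$ be its rescaling to $B(\delta r_0)$.

**Lemma 2.** *Let $0<u\le1$, $0<\delta\le\frac12$ and $t\in\{1-\delta,1\}$. There is a smooth weight $w$, supported in $(t+\delta)\Omega$, with $|\partial^\alpha w|\le C_\alpha u^{-1}\delta^{-d-|\alpha|}$, such that*

$$t^{d-1}\Psi(u)\le\Phi(w)-u\int w\le(t+\delta)^{d-1}\Psi(u),\tag{16}$$

$$u\int w=\int w\,v_w\le C,\tag{17}$$

$$\int\chi(q)\,v_w(p+q)\,dq\le u\qquad(p\in t\Omega).\tag{18}$$

*Proof:* Maximize $\Phi(\chi*\mu)-u\,\mu(t\Omega)$ over finite positive measures $\mu$ on $t\Omega$. The first term is weak-* continuous and grows at most logarithmically in the mass, so a maximizer exists. Put $w=\chi*\mu$. Its support is as claimed, by (1).

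The substitution $w(p)\mapsto s^{-1}w(p/s)$ shows that the value of (8) for the shape $s\Omega$ is $s^{d-1}\Psi(u)$. This gives the upper bound in (16). Since $\Phi$ is concave and translation invariant, $\Phi(\chi*w_0)\ge\Phi(w_0)$ for every weight $w_0$ on $t\Omega$. This gives the lower bound.

Varying the mass of $\mu$ and using (15) gives the equality in (17). Its value is at most the measure of the rays meeting $2\Omega$. Adding a small point mass at $p$ gives (18). The derivative bounds follow from $\mu(t\Omega)\le C/u$. ∎

### B. The Operator of a Weight

In this appendix and the next, $G\ge C$, and $w$ is a smooth weight supported in $2\Omega$. Its derivatives of order at most ten are bounded by $\kappa\ge2$. Consequently, $\hat w(\zeta)=\int w(p)e^{-2\pi ip\cdot\zeta}dp$ and its gradient are bounded by $C\kappa(1+|\zeta|)^{-10}$.

Set $h=\Delta$ if $\Delta\ge1$, $h=\Delta\lceil1/\Delta\rceil$ if $0<\Delta<1$, and $h=1$ if $\Delta=0$. Then $W\Omega\cap h\mathbb Z^d\subset\mathcal P$, $h\ge1$, and $m/8\le W/h^d\le m$.

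For a grid spacing $s$, define the finite-rank operator

$$T_s=\sum_{x\in s\mathbb Z^d}w^{(s)}_x\langle\cdot,\varphi_x\rangle\varphi_x,\qquad w_x^{(s)}=\frac{s^d}{W}\,w\Big(\frac xW\Big).$$

We write $T=T_{1/4}$ and $w_x=w_x^{(h)}$. There are at most $CmW^{d-1}$ nonzero $w_x$, and each is at most $C\kappa/m$. By Poisson summation, $T_s$ has the kernel

$$\sqrt{\rho(\omega)\rho(\omega')}\;W^{d-1}\sum_{k\in\mathbb Z^d}\hat w\big(W(\omega-\omega'-k/s)\big).\tag{19}$$

We use two standard estimates, with $\|F\|_{\rm Lip}$ denoting the supremum of $|F|$ plus its Lipschitz constant. The first is the Riemann sum estimate

$$\sum_xw_x^{(s)}F(x/W)=W^{d-1}\Big(\int wF+O\big(\kappa\|F\|_{\rm Lip}\,s/W\big)\Big),\qquad s\le W.\tag{20}$$

The second is

$$\Big|\int_{\mathbb S}F(\omega)e^{2\pi ix\cdot\omega}d\omega\Big|\le C\|F\|_{\rm Lip}(1+|x|)^{-(d-1)/2}.\tag{21}$$

For $d=2$, this is van der Corput's lemma [20, Ch. VIII]. For $d=3$, integrate over circles of latitude, which leaves a function of bounded variation, and then integrate by parts once.

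**Lemma 3.** *Let $\Sigma=(I+T)^{-1}$. For $x,y\in2W\Omega$,*

$$\langle\Sigma\varphi_x,\varphi_x\rangle=v_w(x/W)+O(\kappa^C/W),\qquad\langle\Sigma\varphi_x,\varphi_x\rangle\ge\kappa^{-C},\tag{22}$$

$$|\langle\Sigma\varphi_x,\varphi_y\rangle|\le\kappa^C(1+|x-y|)^{-(d-1)/2}.\tag{23}$$

*Moreover,*

$$\frac{{\rm tr}(T\Sigma)}{W^{d-1}}=\int wv_w+O(\kappa^C/W),\qquad\frac{\ln\det(I+T)}{W^{d-1}}=\Phi(w)+O(\kappa^C/W).\tag{24}$$

*Proof:* Put $p=x/W$ and $H(\zeta)=\hat w(\zeta)e^{2\pi ip\cdot\zeta}$. Let $b$ be Lipschitz on $\mathbb S$. For $s=1/4$, the terms $k\ne0$ of the sum in (19) total $O(\kappa W^{-10})$, since $|\omega-\omega'|\le2$. Hence

$$T(b\varphi_x)(\omega)=\varphi_x(\omega)\Big[W^{d-1}\int_{\mathbb S}H\big(W(\omega-\omega')\big)\,(\rho b)(\omega')\,d\omega'+O\big(\kappa\|b\|_{\rm Lip}/W\big)\Big].$$

By the decay of $H$, we may restrict to $|\omega-\omega'|\le1/2$ and replace $(\rho b)(\omega')$ by $(\rho b)(\omega)$, with an error of the same order.

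Parametrize $\omega'=\sqrt{1-|\zeta|^2/W^2}\,\omega-\zeta/W$ with $\zeta\in\omega^\perp$. Then

$$W^{d-1}d\omega'=\big(1+O(|\zeta|^2/W^2)\big)d\zeta,\qquad W(\omega-\omega')=\zeta+O(|\zeta|^2/W)\,\omega .$$

The decay of $H$ and $\nabla H$ shows that $W^{d-1}\int H\,d\omega'=\int_{\omega^\perp}H\,d\zeta+O(\kappa/W)$. By Fourier inversion, $\int_{\omega^\perp}H\,d\zeta=\int_{\mathbb R}w(p+t\omega)dt$. Thus

$$\|T(b\varphi_x)-a(p,\cdot)\,b\,\varphi_x\|\le C\kappa\|b\|_{\rm Lip}/W.\tag{25}$$

For $0\le t\le1$, take $b=1/(1+ta(p,\cdot))$, which has $\|b\|_{\rm Lip}\le C\kappa$. Then (25) gives $\|(I+tT)(b\varphi_x)-\varphi_x\|\le\kappa^C/W$. Since $(I+tT)^{-1}$ is a contraction,

$$\Big\|(I+tT)^{-1}\varphi_x-\frac{\varphi_x}{1+ta(p,\cdot)}\Big\|\le\frac{\kappa^C}{W}.\tag{26}$$

With $t=1$, this proves the first part of (22). It also proves (23), by (21), because $|x-y|\le CW$ and $(d-1)/2\le1$. The second part of (22) follows from Jensen's inequality, $\langle\Sigma\varphi_x,\varphi_x\rangle\ge(1+\langle T\varphi_x,\varphi_x\rangle)^{-1}$, and (25) with $b=1$.

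Finally, (20) and (26) give

$${\rm tr}\big(T(I+tT)^{-1}\big)=\sum_xw_x^{(1/4)}\langle(I+tT)^{-1}\varphi_x,\varphi_x\rangle=W^{d-1}\Big(\int w\,v_{tw}+O(\kappa^C/W)\Big).$$

The left side is the $t$-derivative of $\ln\det(I+tT)$. By (15), the integral on the right is the $t$-derivative of $\Phi(tw)$. Setting $t=1$, and integrating over $[0,1]$, yields the two parts of (24). ∎

The port grid may be far coarser than half a wavelength. The next lemma shows that it nevertheless reproduces $T$ in the Hilbert–Schmidt norm.

**Lemma 4.** *$\|T_h-T\|_{\rm HS}^2\le\kappa^CW^{d-1}m^{-1/2}$ and $\|T_h\|^2_{\rm HS}\le\kappa^CW^{d-1}$.*

*Proof:* For the second claim, (21) gives

$$\|T_h\|_{\rm HS}^2=\sum_{x,y}w_xw_y|\langle\varphi_x,\varphi_y\rangle|^2\le C\kappa^2\frac{W^{d-1}}{m}\Big(1+\sum_{0<|k|\le CW/h}(h|k|)^{1-d}\Big).$$

The inner sum is at most $CW/h^d\le Cm$.

For the first claim, the terms $k=0$ in (19) cancel, and the other terms of $T$ are negligible as before. Put

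$$\Theta(\zeta)=\sum_{k\ne0}(1+W|\zeta-k/h|)^{-10},$$

and let $Q_k$ be the cube of side $1/h$ centred at $k/h$. Since $W\ge h$, we have $\Theta\le C(h/W)^{10}$ on $Q_0$, and $\Theta\le C(1+W|\zeta-k/h|)^{-10}$ on $Q_k$ for $k\ne0$. In particular, $\Theta^2\le C\Theta$. It therefore suffices to prove

$$\iint\Theta(\omega-\omega')\,d\omega\,d\omega'\le CW^{1-d}m^{-1/2}.\tag{27}$$

On $|\zeta|<2$, the difference $\zeta=\omega-\omega'$ has density $2\pi/|\zeta|$ if $d=3$, and $4/(|\zeta|\sqrt{4-|\zeta|^2})$ if $d=2$. This is at most $C/|\zeta|$, plus $C(2-|\zeta|)^{-1/2}$ when $d=2$. The cube $Q_0$ contributes $O((h/W)^{10})$ to (27).

Against $1/|\zeta|$, a cube $Q_k$ with $k\neq0$ contributes at most $CW^{-d}h/|k|$. The sum over $0<|k|\le Ch$ is $O((h/W)^d)=O(W^{1-d}/m)$.

It remains to treat $(2-|\zeta|)^{-1/2}$ for $d=2$. Its integral over any disc of radius $r$ is $O(r^{3/2})$. Hence each of the $O(h)$ cubes within distance $1/h$ of the circle $|\zeta|=2$ contributes $O(W^{-3/2})$. For $1\le j\le2h$, there are $O(h)$ cubes at distance between $j/h$ and $(j+1)/h$ from the circle, and each contributes $O(W^{-2}\sqrt{h/j})$. The total is

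$$O(hW^{-3/2}+h^2W^{-2})=O(W^{-1}m^{-1/2}),$$

which proves (27). ∎

### C. Reconstruction from the Peaks

For $\zeta\sim\mathcal{CN}(0,1)$ and $\tau\ge1$, define

$$f(\zeta)=\frac{\zeta}{|\zeta|}\,\frac{\mathbf 1\{|\zeta|\ge\tau\}}{{\rm E}[|\zeta|\mathbf 1\{|\zeta|\ge\tau\}]},\qquad r(\zeta)=f(\zeta)-\zeta .$$

The normalizing expectation is at least $\tau e^{-\tau^2}$. Hence

$${\rm E}[f(\zeta)\bar\zeta]=1,\qquad{\rm E}|f(\zeta)|\le1/\tau.\tag{28}$$

**Lemma 5.** *Let $\zeta,\zeta'$ be jointly circular Gaussian with unit variances and correlation $R$. Then*

$$\big|{\rm E}[r(\zeta)\overline{r(\zeta')}]\big|\le\begin{cases}e^{\tau^2}&\text{always},\\ e^2\tau^6|R|^3&\text{if }|R|\le\tau^{-2}.\end{cases}$$

*Proof:* Since $r(e^{i\vartheta}\zeta)=e^{i\vartheta}r(\zeta)$, we may assume $R\ge0$. Expand $f=\sum_kf_k$ into Hermite components of degree $k$ on $\mathbb R^2$. The even components vanish because $f$ is odd. Also $f_1=\zeta$, by (28) and ${\rm E}[f(\zeta)\zeta]=0$.

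Nelson's hypercontractive inequality [21] states that $\sum_k\eta^k\|f_k\|_2^2\le\|f\|_{1+\eta}^2$ for $0<\eta\le1$. For $R\le\eta$, it follows that

$${\rm E}[r(\zeta)\overline{r(\zeta')}]=\sum_{k\ge3}R^k\|f_k\|_2^2\le\Big(\frac R\eta\Big)^3\|f\|_{1+\eta}^2\le\Big(\frac R\eta\Big)^3\exp\Big(\frac{2\eta\tau^2}{1+\eta}\Big).$$

Take $\eta=1$ and $\eta=\tau^{-2}$. ∎

Now let $\Sigma$ be either $(I+T)^{-1}$ or $I$. We work in the finite-dimensional span of the vectors $\varphi_x$ that occur in $T$ and $T_h$. This space is invariant under both operators. Let $z\sim\mathcal{CN}(0,\Sigma)$, $z_x=\langle z,\varphi_x\rangle$ and $v_x={\rm E}|z_x|^2\le1$. For $x\in h\mathbb Z^d$, set

$$c_x=w_x\sqrt{v_x}\,f\big(z_x/\sqrt{v_x}\big),\qquad V=\sum_xc_x\varphi_x.\tag{29}$$

**Lemma 6.** *If $\tau^2\ge G/2$, then ${\rm E}\|V-T_hz\|^2\le(\kappa\tau)^CW^{d-1}e^{\tau^2}/m$.*

*Proof:* With $r_x=r(z_x/\sqrt{v_x})$, we have $V-T_hz=\sum_xw_x\sqrt{v_x}\,r_x\varphi_x$. Therefore

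$${\rm E}\|V-T_hz\|^2\le\sum_{x,y}w_xw_y\,|\langle\varphi_x,\varphi_y\rangle|\,|{\rm E}[r_x\bar r_y]|.\tag{30}$$

By (21)–(23), both $|\langle\varphi_x,\varphi_y\rangle|$ and the modulus of the correlation of $z_x$ and $z_y$ are at most $\kappa^C(1+|x-y|)^{-(d-1)/2}$.

Fix $x$. Since $h\ge1$, at most $(\kappa\tau)^C$ grid points $y$ have correlation exceeding $\tau^{-2}$ in modulus, and $y=x$ may be included among them. Use the first bound of Lemma 5 for these points and the second for the rest:

$$\sum_y|\langle\varphi_x,\varphi_y\rangle|\,|{\rm E}[r_x\bar r_y]|\le(\kappa\tau)^C\Big(e^{\tau^2}+\sum_{0<|k|\le CW/h}(h|k|)^{-2(d-1)}\Big).$$

The last sum is bounded if $d=3$. If $d=2$, it is at most $Ch^{-2}\ln(Cmh)\le CG\le C\tau^2$. Insert this into (30), recalling that there are at most $CmW^{d-1}$ nonzero weights, each at most $C\kappa/m$. ∎

### D. Upper Bounds on the Outage Probability

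**Theorem 1.** Put $M=G/u$. For large $G$, the assumption on $u$ gives $G\le M\le m^{2c_0}$. We choose $c_0$ last, small enough that each of the finitely many powers $M^C$ below is at most $m^{1/4}$.

Take $w$ from Lemma 2 with $\delta=1/M$ and $t=1-\delta$. It is supported in $\Omega$, and we may take $\kappa=M^{15}$. Since $\Psi(u)\le S\ln(1/u)$, we have $\delta\Psi(u)\le C/G$. Thus (16) gives

$$\Phi(w)-u\int w\ge\Psi(u)-C/G.\tag{31}$$

Apply Theorem 3 to the grid points with $w_x>0$, all of which are ports. Use $T=T_{1/4}$ and the coefficients (29), with $G/2\le\tau^2\le G$. By (28),

$$2\sum_x{\rm E}\big[\sqrt\gamma|c_x|-{\rm Re}(c_x\bar z_x)\big]\le2\sum_xw_x\Big(\frac{\sqrt{\gamma v_x}}{\tau}-v_x\Big)\le\sum_xw_x\Big(\frac{\gamma}{\tau^2}-v_x\Big).$$

By (20) and (22), the right side equals

$$W^{d-1}\Big(\frac{\gamma}{\tau^2}\int w-\int wv_w+O(M^C/m)\Big).$$

The term $\int wv_w$ cancels against ${\rm tr}(T\Sigma)$, by (24). Also,

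$${\rm E}\|Tz-V\|^2\le2\|T-T_h\|_{\rm HS}^2+2{\rm E}\|T_hz-V\|^2 .$$

Lemmas 3, 4 and 6 now turn (12) into

$$\frac{\ln p_{\rm out}(uG)}{W^{d-1}}\le-\Phi(w)+\frac{uG}{\tau^2}\int w+\frac{M^{C_1}}{\sqrt m}+\frac{M^{C_1}e^{\tau^2}}{m}$$

for some constant $C_1$.

Choose $\tau^2=G-(C_1+1)\ln M$, which is at least $G/2$ by the choice of $c_0$. The last two terms are then $O(1/G)$. By (17), $(uG/\tau^2-u)\int w\le C\ln M/G$. Together with (31), this proves

$$\frac{\ln p_{\rm out}(uG)}{W^{d-1}}\le-\Psi(u)+C\frac{\ln M}{G}.$$

**Theorem 2.** Fix a nonzero smooth weight supported in $\Omega$, so that $\kappa$ is a constant. Apply Theorem 3 with the zero operator in place of $T$, so that $\Sigma=I$. Use the coefficients (29) multiplied by a number $\theta>0$, and take $\tau=\sqrt\gamma+1/\sqrt\gamma$.

Then $1-\sqrt\gamma/\tau=1/(\gamma+1)$, and $\sum_xw_x\ge W^{d-1}/C$ by (20). Since $e^\gamma\ge m$, Lemmas 4 and 6 give

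$$\ln p_{\rm out}(\gamma)\le-\frac{\theta W^{d-1}}{C\gamma}+\theta^2\gamma^C\,\frac{W^{d-1}e^\gamma}{m}.$$

Minimizing over $\theta$ yields $\ln p_{\rm out}(\gamma)\le-\gamma^{-C}N_ee^{-\gamma}$. ∎

### E. Lower Bounds on the Outage Probability

Let $P$ be the law of $\xi$. For $0\prec\Sigma\preceq I$ with $I-\Sigma$ of finite rank, let $Q$ be its law when the covariance is changed to $\Sigma$. Put $\mathcal D(\Sigma)={\rm tr}(\Sigma-I-\ln\Sigma)$, which is convex in $\Sigma$.

**Lemma 7.** *For any event $K$ and any $\varepsilon>0$,*

$$-\ln P(K)\le\mathcal D(\Sigma)+\varepsilon\,{\rm tr}(I-\Sigma)-(1+1/\varepsilon)\ln Q(K).$$

*Proof:* With $Z=dQ/dP$, Hölder's inequality gives

$$-\ln P(K)\le\varepsilon^{-1}\ln{\rm E}_P[Z^{1+\varepsilon}]-(1+1/\varepsilon)\ln Q(K).$$

An eigenvalue $\lambda$ of $\Sigma$ contributes the factor $\lambda^{-\varepsilon}/(1+\varepsilon(1-\lambda))$ to the expectation. Its contribution to the first term is thus at most $-\ln\lambda-(1-\lambda)+\varepsilon(1-\lambda)$, because $\ln(1+s)\ge s-s^2/2$ for $s\geq0$. ∎

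We use three standard facts about centred Gaussian measures.

- The probability of an intersection of symmetric convex sets is at least the product of their probabilities (Royen [22]).
- Adding independent centred Gaussian noise cannot increase the probability of a symmetric convex set (Anderson [23]).
- The supremum $Y$ of an almost surely bounded centred Gaussian process with variances at most $\sigma^2$ has finite mean, and ${\rm Prob}(Y>{\rm E}Y+s)\le e^{-s^2/(2\sigma^2)}$ (the Borell–TIS inequality [24, Ch. 2]).

**Lemma 8.** *Let $K$ be the outage event at threshold $\gamma$, and let $G\ge C$. Suppose that $C\le\lambda\le H$, that $\gamma\ge1/H$, and that $\langle\Sigma\varphi_x,\varphi_x\rangle\le\gamma/\lambda$ on $W\Omega$. Then*

$$-\ln Q(K)\le CH^9N_ee^{-\lambda}.$$

*Proof:* If $\Delta\ge1$, there are at most $CN_e$ ports. Under $Q$, each exceeds the threshold with probability at most $e^{-\lambda}$. Royen's inequality gives the claim.

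If $\Delta<1$, then $N_e=W^d$. Choose a point of $W\Omega$ in each grid cube of side $H^{-3}$ that meets $W\Omega$. There are at most $CH^9N_e$ such points. Impose two kinds of constraint:

- At each chosen point, $|g|\le\sqrt\gamma(1-1/H)$. Each of these fails with probability at most $e^{2-\lambda}$.
- On each of the $O(N_e)$ unit grid cubes within distance one of $W\Omega$, $|\nabla g|\le H$. Under $P$ the field is smooth and stationary, so the Borell–TIS inequality bounds each failure probability by $e^{-H^2/C}\le e^{-\lambda}$. By Anderson's inequality, the same bound holds under $Q$.

Since $\sqrt d\,H^{-2}\le\sqrt\gamma/H$, these constraints together imply $K$. They are symmetric and convex, so Royen's inequality completes the proof. ∎

**Theorem 2.** Apply Lemma 8 with $\Sigma=I$ and $H=\lambda=\gamma$. ∎

**Theorem 1.** Again let $M=G/u$, with $c_0$ small enough that $12\ln M\le G$. Put

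$$\lambda=G+11\ln M,\qquad u'=\frac{uG}{G+12\ln M}.$$

Then $u/2\le u'\le u$ and $\gamma/\lambda-u'\ge1/(4M)$, where $\gamma=uG$.

Take $w$ from Lemma 2 at level $u'$, with $\delta=1/M$ and $t=1$. As before, we may take $\kappa=M^{15}$. Let $\Sigma_0=(I+T)^{-1}$. Since $I-\Sigma_0=T\Sigma_0$, equations (24), (17), (16) and (9) give ${\rm tr}(I-\Sigma_0)\le CW^{d-1}$ and

$$\frac{\mathcal D(\Sigma_0)}{W^{d-1}}=\Phi(w)-u'\int w+O(M^C/W)\le\Psi(u)+C\frac{\ln M}{G}.\tag{32}$$

Condition (18) controls only a local average of the variance, so we average the covariance as well. By uniform continuity of $v_w$, there are finitely many $q_k\in B(\delta r_0)$ and $\alpha_k\ge0$, with $\sum_k\alpha_k=1$, such that

$$\sum_k\alpha_kv_w(p+q_k)\le u'+\frac1{8M}\qquad(p\in\Omega).$$

Let $U_k$ be the unitary operator of multiplication by $e^{-2\pi iWq_k\cdot\omega}$, so that $U_k\varphi_x=\varphi_{x+Wq_k}$. Define

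$$\Sigma=\sum_k\alpha_kU_k^*\Sigma_0U_k .$$

Then $0\prec\Sigma\preceq I$, and $I-\Sigma$ has finite rank and the same trace as $I-\Sigma_0$. Convexity gives $\mathcal D(\Sigma)\le\mathcal D(\Sigma_0)$. By (22), for $x\in W\Omega$,

$$\langle\Sigma\varphi_x,\varphi_x\rangle\le u'+\frac1{8M}+\frac{M^C}{W}\le\frac\gamma\lambda .$$

Lemma 8 with $H=2M$ now gives

$$-\ln Q(K)\le CM^9\cdot mW^{d-1}\cdot m^{-1}M^{-11}\le CW^{d-1}/G^2 .$$

Lemma 7 with $\varepsilon=1/G$, together with (32), yields

$$\frac{-\ln p_{\rm out}(uG)}{W^{d-1}}\le\Psi(u)+C\frac{\ln M}{G}.$$

With Appendix D, this proves Theorem 1. ∎

**Corollary 4.** In $\mathbb C^n$, take $\Sigma=\sigma^2I$ with $\sigma^2=uG'/(G'+2\ln G')$. Under $Q$, each gain exceeds the threshold with probability $n/(NG'^2)$. Royen's inequality gives $-\ln Q(K)\le2n/G'^2$. Moreover,

$$\mathcal D(\Sigma)=n(\sigma^2-1-\ln\sigma^2)\le n\Big(u-1-\ln u+\frac{2\ln G'}{G'}\Big).$$

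Apply Lemma 7 with $\varepsilon=1/G'$. ∎
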